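# A SHORT PROOF OF THE ZERO-ONE LAW FOR HOMOGENEOUS RANDOM GRAPHS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join vertices $i,j\in\{1,\dots,n\}$ independently with probability $p(|i-j|)<1$. Łuczak and Shelah proved that this graph obeys the first order zero-one law when $\prod_{i\le n}(1-p(i))=n^{-o(1)}$, and that no lower bound $n^{-\epsilon}$ on the product suffices. We give short proofs of both statements. The first uses the Cauchy–Schwarz inequality in place of all estimates of correlations, and it bounds the error by $\exp(-n^{1-o(1)})$.

## 1. Introduction

A random graph obeys the zero-one law if every first order sentence holds in it with probability tending to 0 or to 1. Glebskii, Kogan, Liogonkii and Talanov [GKLT 69] and Fagin [Fa 76] established this law for independent edges of constant probability. Łuczak and Shelah [ŁS 95] asked what happens when the probability of an edge depends on the distance between its ends.

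Let $\bar p=(p(1),p(2),\dots)$ be a sequence of probabilities, and call $|u-v|$ the *length* of the pair $\{u,v\}$. The random graph $G(n,\bar p)$ has vertex set $[n]=\{1,\dots,n\}$, and each pair of length $i$ is an edge with probability $p(i)$, all choices being independent. We write $L$ for the first order language with equality and adjacency, and $\operatorname{Prob}(n,\bar p;\psi)$ for the probability that $G(n,\bar p)$ satisfies the sentence $\psi$. Put
$$Q(n)=\prod_{i=1}^n(1-p(i)).$$
The main result of [ŁS 95], Theorem 1 there, says that $Q(n)=n^{-o(1)}$ implies the zero-one law for $L$, whereas $Q(n)>n^{-\epsilon}$ does not even imply convergence. Doron and Shelah [DS 10] later strengthened the negative half. They quote the positive half from [ŁS 95], and we know of no other proof of it.

We keep the plan of Łuczak and Shelah, which is to find in $G(n,\bar p)$ an isolated copy of a fixed graph whose presence decides the sentence. The work lies in finding the copy, because the events that different blocks of vertices are isolated are dependent and have different probabilities. In [ŁS 95] one selects about $\sqrt n$ blocks with nearly equal probabilities, sorts the pairs of blocks into weakly and strongly correlated ones, estimates both contributions to the variance, and applies Chebyshev's inequality.

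None of these steps is needed. An edge has two ends, so it can affect at most two blocks. This alone implies that the probability that all blocks fail is at most the square root of what it would be if they were independent. The inequality is a special case of one due to Finner [Fi 92] (see also [GLSS 15]), and we prove it in a few lines. The closest earlier use known to us is by Pelekis, Ramon and Wang [PRW 15], who bound in this way the probability that the binomial random graph has no vertex of a given degree.

For the negative half we use the sentence of [ŁS 95], which asks for a complete component of a given size. As in [DS 10], we build the sequence by extending finite initial segments while controlling the triangles. Here each stage adds just one non-zero term, and the analysis reduces to looking at one perfect matching.

Section 2 contains the tools, of which only the textbook theorem of Ehrenfeucht and Fraïssé is quoted without proof. The theorem is stated and proved in Section 3, and Section 4 adds two comments. The other results of [ŁS 95], such as those on richer languages, are not treated here.

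## 2. Games and averages – basic facts

Graphs are finite and have at least one vertex, and $G\oplus H$ denotes the disjoint union of $G$ and $H$. We write $G\equiv_k H$ if $G$ and $H$ satisfy the same sentences of $L$ of quantifier depth at most $k$.

In each of the $k$ rounds of the *Ehrenfeucht game* on two graphs, the first player picks a vertex of either graph and the second player picks a vertex of the other. The second player wins if the $k$ chosen pairs define an isomorphism of induced subgraphs.

**Fact 1** (Ehrenfeucht, Fraïssé; see [Li 04, Chapter 3]). *The relation $\equiv_k$ has finitely many classes, and $G\equiv_kH$ if and only if the second player has a winning strategy in the $k$-round game on $G$ and $H$.* ∎

The next statement corresponds to Fact 4(i) of [ŁS 95], which is derived there from a theorem on generalized sums. The standard pairing strategy (used, for example, in [MS 26]) gives it directly.

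**Fact 2.** *Let $\mathcal C$ be a non-empty class of graphs closed under $\oplus$, and let $k\ge1$. There is $U\in\mathcal C$ such that $U\oplus R\equiv_k U$ for all $R\in\mathcal C$.*

*Proof.* Choose one graph from each of the finitely many $\equiv_k$-classes of $\mathcal C$, and let $U$ be the disjoint union of $k$ copies of each chosen graph. Call these copies, and also $R$, *pieces*. Both $U$ and $U\oplus R$ have at least $k$ pieces of each class.

Whenever the first player enters an unused piece, the second player pairs it with an unused piece of the same class in the other graph. One is available, since fewer than $k$ pairs have been formed. Within each pair of pieces she follows the winning strategy given by Fact 1. No edges join different pieces, so she wins. ∎

The last tool is the case of Finner's inequality that we need. As in [Fi 92], we average over one variable at a time.

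**Fact 3.** *Let $\xi_1,\dots,\xi_N$ be independent $\{0,1\}$-valued random variables. Let each of the events $B_1,\dots,B_m$ be determined by a set of these variables, with no variable belonging to more than two of the $m$ sets. Then*
$$P(B_1\cap\dots\cap B_m)\le\sqrt{P(B_1)\cdots P(B_m)}.$$

*Proof.* Let $\operatorname{E}_t$ denote averaging over $\xi_t$ with the other variables fixed. If $f_1,\dots,f_m$ are non-negative functions of the variables, and at most two of them depend on $\xi_t$, then
$$\operatorname{E}_t\sqrt{f_1\cdots f_m}\le\sqrt{(\operatorname{E}_tf_1)\cdots(\operatorname{E}_tf_m)}.$$
Indeed, the factors that do not depend on $\xi_t$ come out on both sides, and what remains is the Cauchy–Schwarz inequality. So replacing every $f_i$ by $\operatorname{E}_tf_i$ does not decrease $\operatorname{E}\sqrt{f_1\cdots f_m}$, and it makes no function depend on a new variable.

Start with the indicators of $B_1,\dots,B_m$, for which this expectation is $P(B_1\cap\dots\cap B_m)$, and make the replacement for $t=1,\dots,N$ in turn. At the end the $i$-th function is the constant $P(B_i)$. ∎

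## 3. The zero-one law and its sharpness

We can now prove both halves of the theorem of Łuczak and Shelah.

**Theorem 1.**

(i) *Suppose that $p(i)<1$ for all $i$ and*
$$\log Q(n)/\log n\to0.\tag{1}$$
*Then $\operatorname{Prob}(n,\bar p;\psi)$ tends to 0 or to 1 for each sentence $\psi$ of $L$.*

(ii) *For each $\epsilon>0$ there are a sequence $\bar p$ and a sentence $\psi$ of $L$ such that $-\log Q(n)/\log n<\epsilon$ for all $n\ge2$, and*
$$\liminf_{n\to\infty}\operatorname{Prob}(n,\bar p;\psi)=0,\qquad\limsup_{n\to\infty}\operatorname{Prob}(n,\bar p;\psi)=1.$$

Call a graph *feasible* for $\bar p$ if its vertices can be labelled by distinct integers so that $p(|u-v|)>0$ for every edge $\{u,v\}$. Feasible graphs are closed under $\oplus$, since a labelling can be translated. With probability 1, all subgraphs of $G(n,\bar p)$ are feasible. Call $H$ a *summand* of $G$ if $G\cong H\oplus R$ for some graph $R$.

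**Lemma.** *Let $H$ be a graph on $h$ vertices that is feasible for $\bar p$. There is $c>0$ such that, for all large $n$,*
$$P\big(H\text{ is not a summand of }G(n,\bar p)\big)\le\exp\big(-c\,n\,Q(n)^{2h}\big).$$

*Proof.* Fix a labelling of $H$ as above, with labels in $[s]$ for some $s$. Let $w>0$ be the product of $p(|u-v|)$ over the edges $\{u,v\}$ of $H$. For $n>s$ put $m=\lfloor n/s\rfloor\ge n/(2s)$. The translates $H_1,\dots,H_m$ of $H$ by $0,s,\dots,(m-1)s$ have disjoint vertex sets $V_1,\dots,V_m\subseteq[n]$.

Let $A_i$ be the event that the edges of $G(n,\bar p)$ meeting $V_i$ are exactly the edges of $H_i$. If some $A_i$ holds, then $H$ is a summand. At most $2h$ pairs of any given length meet $V_i$, so
$$P(A_i)\ge w\,Q(n)^{2h}.$$
The event $A_i$ is determined by the pairs meeting $V_i$, and a pair meets at most two of the sets $V_i$. Fact 3, applied to the complements of the $A_i$, gives
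$$P(\text{no }A_i\text{ holds})\le\big(1-wQ(n)^{2h}\big)^{m/2}\le\exp\Big(-\frac{w}{4s}\,n\,Q(n)^{2h}\Big).\qquad∎$$

*Proof of Theorem 1.* (i) Let $k\ge1$ bound the quantifier depth of $\psi$, and let $U$ be given by Fact 2 for the class of feasible graphs. By (1), $nQ(n)^{2h}=n^{1-o(1)}$ for every fixed $h$. Hence, by the Lemma, with probability tending to 1 we have $G(n,\bar p)\cong U\oplus R$ for some feasible $R$. In that case $G(n,\bar p)\equiv_kU$. So $\operatorname{Prob}(n,\bar p;\psi)$ tends to 1 if $U$ satisfies $\psi$, and to 0 otherwise.

(ii) Fix an integer $l\ge3$ with $2/l<\epsilon$. Let $\psi$ say that there are $l$ pairwise adjacent vertices with no further neighbours, that is, that some component is the complete graph $K_l$. Put $d_0=l$, and choose $p(1),\dots,p(l)$ positive and so small that $Q(l)>2^{-\epsilon}$.

At stage $j\ge1$ the terms up to $a=d_{j-1}$ have been chosen, and all are less than 1. Let $\bar p'=(p(1),\dots,p(a),0,0,\dots)$. The graph $K_l$ is feasible for $\bar p'$, and the products belonging to $\bar p'$ are all at least $Q(a)>0$. The Lemma therefore gives $\operatorname{Prob}(n,\bar p';\psi)\to1$. Choose an integer $d=d_j>2a$ so large that
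$$Q(a)\,d^{-2/l}>d^{-\epsilon},\qquad\operatorname{Prob}(d,\bar p';\psi)>1-\frac1j,\qquad\frac{2a^{l-1}}{d}<\frac1j,\tag{2}$$
and set
$$p(i)=0\quad\text{for }a<i<d,\qquad p(d)=1-d^{-2/l}.$$
This defines $\bar p$. The three conditions in (2) give the three required properties in turn.

First, for $j\ge1$ and $d_j\le n<d_{j+1}$ we have $Q(n)=Q(d_j)>d_j^{-\epsilon}\ge n^{-\epsilon}$. For $2\le n<d_1$ we have $Q(n)\ge Q(l)>n^{-\epsilon}$.

Next, fix $j$ and keep the notation $a,d,\bar p'$ of that stage. All pairs in $[d]$ have length less than $d$, so
$$\operatorname{Prob}(d,\bar p;\psi)=\operatorname{Prob}(d,\bar p';\psi)>1-1/j.$$

Finally, consider $G(2d,\bar p)$. Since $d_{j+1}>2d$, each of its edges has length at most $a$ or exactly $d$. The pairs of length $d$ form a perfect matching of $[2d]$. None of them lies in a triangle, because the other two sides would have length at most $a<d/2$. Thus the vertices of any copy of $K_l$ differ pairwise by at most $a$, and $[2d]$ has at most $2d\,a^{l-1}$ such $l$-element sets. Such a set can be a component only if the $l$ matching pairs leaving it are all non-edges, which has probability $(d^{-2/l})^l=d^{-2}$. Hence
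$$\operatorname{Prob}(2d,\bar p;\psi)\le 2d\,a^{l-1}d^{-2}<1/j.$$
So the probability of $\psi$ tends to 1 along $n=d_j$ and to 0 along $n=2d_j$. ∎

Chebyshev's inequality, as used in [ŁS 95], bounds the error in part (i) by a negative power of $n$. The proof above gives more.

**Corollary.** *Under the assumptions of Theorem 1(i), for each fixed sentence $\psi$ of $L$ the probability $\operatorname{Prob}(n,\bar p;\psi)$ differs from its limit by at most $\exp(-n^{1-o(1)})$.* ∎

## 4. Final remarks

The *admissible* graphs of [ŁS 95] must be labelled by a whole interval, while feasible graphs may be labelled by any set of integers. The wider class is convenient because the graph $R$, left after removing $U$ from the middle of $G(n,\bar p)$, belongs to it automatically.

The counterexample in [ŁS 95] also satisfies $p(i)\to0$. The theorem does not ask for this, but our construction yields it if each new term is spread over $t=\lceil\log^2d\rceil$ places. At stage $j$, put $p(i)=1-d^{-2/(lt)}$ for $d\le i<d+t$, and begin the next stage with $d+t-1$ in the role of $a$. The new terms are $O(1/\log d)$ and still multiply $Q$ by $d^{-2/l}$, so the first two conditions in (2) serve as before.

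For the third property take $n=2(d+t-1)$. Each vertex has at most $2(a+t)$ possible neighbours. It also lies in at least $t$ pairs of the new lengths, and at least $t-l$ of these leave any given $l$-element set containing it. Therefore
$$\operatorname{Prob}(n,\bar p;\psi)\le n\,\big(2(a+t)\big)^{l-1}d^{-2(t-l)/t}=d^{-1+o(1)}$$
as $d\to\infty$ with $a$ fixed, and this is less than $1/j$ when $d$ is chosen large enough.
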